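\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{remarks}[thm]{Remarks}
\def\proof{\noindent{\bf Proof. }}
\def\fin{\hfill$\square$\medskip}
\def\T{\mathbb{T}}
\def\EE{\mathbb{E}}
\def\E{\mathcal{E}}
\def\L{\mathcal{L}}
\def\DD{\mathbf{D}}
\def\la{\langle}
\def\ra{\rangle}
\def\eps{\varepsilon}
\def\Tr{\mathrm{Tr}}
\def\dv{\operatorname{div}}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}

\begin{document}
\title{Correlated states and the optimal rate of the mean field approximation for semiclassical Coulomb bosons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compare the dynamics of $n$ bosons with repulsive Coulomb interaction on the three-dimensional torus to the Hartree dynamics, when Planck's constant $\hbar$ tends to zero together with $1/n$. The potential is not regularized. For WKB condensates we estimate all reduced density matrices in trace norm, in terms of three quantities measured on an arbitrarily correlated initial state. For product states the approximation breaks down when $\hbar\ll n^{-1/2}$. We construct correlated states for which the fraction of particles outside the Hartree solution stays below $C(1+|\log\hbar|)^2/(n\hbar^{3/2})$. We also prove that no state of comparable energy keeps this fraction below $c\min\{1,1/(n\hbar^{3/2})\}$. Correlations therefore improve the rate of convergence by a power of $\hbar$, and the threshold for the validity of Hartree theory is $\hbar\sim n^{-2/3}$, up to logarithms.
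\end{abstract}

\tableofcontents

\section{Introduction}

At fixed Planck constant, the speed at which many-boson dynamics approaches the Hartree dynamics is well understood for factorized states, including for the Coulomb potential \cite{RS,KP,CLS}. Ammari, Falconi and Pawilowski \cite{AFP} asked what happens for correlated states, whether the factorized structure matters, and what the optimal rate is. They studied these questions for bounded potentials.

If $\hbar$ is restored in these works, the constants grow exponentially in a power of $1/\hbar$. Estimates without this loss are known in weak topologies, for Lipschitz forces \cite{GMP} and for the Coulomb force with monokinetic data \cite{GP,Ro}. The latter rest on the modulated energy of Serfaty and Duerinckx \cite{Se}. They identify the limiting density and current, but they do not tell whether the gas remains condensed. The difficulty is that an error of size $\hbar$ in the potential already changes the phase of the condensate by an amount of order one. For the Coulomb potential we address the following questions.
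\begin{itemize}
\item How large must $n$ be, compared with $1/\hbar$, for the reduced density matrices to follow the Hartree equation in trace norm?
\item Can a correlated state do better than a product state?
\item What is the best possible rate in $n$ and $\hbar$?
\end{itemize}

Let $\T=\mathbb R^3/\mathbb Z^3$, and let $V$ be the solution of $-\Delta V=\delta_0-1$ with mean zero. For $n\ge2$ and $0<\hbar\le1$ consider
$$
\mathbf H_n=\sum_{j=1}^n-\frac{\hbar^2}2\Delta_{x_j}+\frac1n\sum_{i<j}V(x_i-x_j)\qquad\text{on }L^2_s(\T^n).
$$
A density matrix $\varrho_n$ evolves into $\varrho_n(t)=e^{-it\mathbf H_n/\hbar}\varrho_ne^{it\mathbf H_n/\hbar}$, with reduced density matrices $\varrho_n^{(p)}(t)$. The Hartree equation is
\begin{equation}\label{hartree}
i\hbar\,\partial_t\varphi_t=-\frac{\hbar^2}2\Delta\varphi_t+(V*|\varphi_t|^2)\varphi_t,\qquad\|\varphi_t\|_{L^2}=1.
\end{equation}

\begin{defn}
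A solution of \eqref{hartree} is a WKB solution on $[0,T]$, with constants $(M_k)_{k\ge0}$, if $\rho=|\varphi|^2$ and $u=\hbar\Im(\nabla\varphi/\varphi)$ satisfy
\begin{equation}\label{wkb}
\rho_t\ge1/M_0,\qquad\|\rho_t\|_{C^k}+\|u_t\|_{C^k}\le M_k\qquad(k\ge0,\ 0\le t\le T).
\end{equation}
\end{defn}
The uniform gas $\varphi=1$ is an example for every $T$. General examples come from Grenier's method \cite{Gr,AC}. One writes $\varphi=ae^{iS/\hbar}$ with
\begin{equation}\label{grenier}
\partial_tS+\tfrac12|\nabla S|^2+V*|a|^2=0,\qquad\partial_ta+\nabla S\cdot\nabla a+\tfrac12a\Delta S=\tfrac{i\hbar}2\Delta a.
\end{equation}
The energy estimates for $(S,a)\in H^{k+2}\times H^k$ do not see the skew-adjoint right hand side. Smooth data with $a_0$ nowhere zero thus give \eqref{wkb} with $T$ and $(M_k)$ independent of $\hbar$.

To describe the initial state, set
$$
\mu=\frac1n\sum_{j=1}^n\delta_{x_j},\qquad\nu=\mu-\rho,\qquad k[\nu]=\iint_{y\ne y'}k(y,y')\,d\nu(y)\,d\nu(y'),
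$$
where a function of one variable is read as the kernel $k(y-y')$. With $D=\varphi(-i\hbar\nabla)\varphi^{-1}$, the modulated energy is the quadratic form
$$
\mathcal H=\frac1{2n}\sum_jD_j^*\cdot D_j+\frac12V[\nu].
$$
For a vector field $v$, the current relative to the condensate is
$$
J(v)=\frac1n\sum_j\mathsf j(v)_j,\qquad\mathsf j(v)=\tfrac12\big(v\cdot(-i\hbar\nabla-u)+(-i\hbar\nabla-u)\cdot v\big).
$$
Let $e_{k,a}$ be $e^{2\pi ik\cdot x}$ times the $a$-th coordinate vector. We use the three quantities
\begin{align*}
\alpha(t)&=1-\la\varphi_t,\varrho_n^{(1)}(t)\varphi_t\ra,\qquad\qquad\eta=\max\{\Tr[\varrho_n\mathcal H],0\},\\
\sigma&=\Tr\Big[\varrho_n\Big(\|V*\nu\|_{L^2}^2+\sum_{k\in\mathbb Z^3}\sum_{a=1}^3\frac{J(e_{k,a})^*J(e_{k,a})}{(1+|k|^2)(1+\hbar|k|^2)^2}\Big)\Big],
\end{align*}
the last two being evaluated at $t=0$. The number $\sigma$ measures how well charge and current fluctuations are screened. The depletion $\alpha$ is Pickl's counting functional \cite{Pi}. It controls all reduced density matrices:
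\begin{equation}\label{trace}
2\alpha(t)\le\big\|\varrho_n^{(p)}(t)-|\varphi_t^{\otimes p}\ra\la\varphi_t^{\otimes p}|\big\|_1\le2\sqrt{p\,\alpha(t)},\qquad1\le p\le n.
\end{equation}
Finally, put
$$
\eps=\frac1{n\hbar^{3/2}},\qquad L=1+|\log\hbar|.
$$

\begin{thm}\label{main}
Let $\varphi$ be a WKB solution on $[0,T]$. There is $C$, depending only on $T$ and $(M_k)$, such that every density matrix $\varrho_n$ on $L^2_s(\T^n)$ with finite kinetic energy satisfies
$$
\sup_{0\le t\le T}\alpha(t)\le C\Big(\alpha(0)+\frac\sigma{\hbar^2}+L^2\Big(\frac\eta\hbar+\eps\Big)\Big).
$$
\end{thm}

\begin{thm}\label{optimal}
Let $\varphi$ be a WKB solution on $[0,T]$.
\begin{itemize}
\item[(i)] If $\eps\le1$, there is a pure state with $\alpha(0)+\sigma/\hbar^2+\eta/\hbar\le C\eps$. For this state,
$$
\sup_{0\le t\le T}\alpha(t)\le\frac{CL^2}{n\hbar^{3/2}}.
$$
\item[(ii)] For every $\Lambda>0$ there is $c>0$ with the following property. If $\hbar\le c$ and $n\ge1/c$, then every state with $\eta\le\Lambda\min\{n^{-1}\hbar^{-1/2},n^{-2/3}\}$ satisfies
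$$
\sup_{0\le t\le T}\alpha(t)\ge c\min\Big\{1,\frac1{n\hbar^{3/2}}\Big\}.
$$
\end{itemize}
The constants depend only on $T$, $(M_k)$ and, in (ii), on $\Lambda$.
\end{thm}

\begin{remarks}\
\begin{itemize}
\item[1)] The energy class in (ii) contains the product state, for which $\eta=0$. For large $\Lambda$ it also contains the states of (i). Within this class, trace norm convergence to the Hartree dynamics is possible if $n\hbar^{3/2}/L^2\to\infty$, and impossible if $n\hbar^{3/2}$ stays bounded.
\item[2)] Product states do not in general follow the Hartree equation when $n\hbar^2\to0$ (Subsection \ref{sub.product}). For $\hbar=n^{-\gamma}$ with $1/2<\gamma<2/3$, the convergence in (i) is therefore due to the correlations.
\item[3)] After dilation by $\hbar^{-1/2}$, the operator $\mathbf H_n/\hbar$ describes a charged Bose gas with unit Planck constant, density $1/\eps$ and coupling $\eps$, in a box of side $\hbar^{-1/2}$. Part (i) propagates condensation across the whole box for sides as large as $\exp(o(\eps^{-1/2}))$. The large volume results \cite{DFPP,PPS}, for smooth short range potentials, take the volume below a power of the density. The rate $\eps$ is the order of the ground state depletion predicted by Foldy \cite{Fo}.
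\item[4)] We do not know whether the factor $L^2$ is needed. The optimal rate is that of $\alpha$; for the trace norm, \eqref{trace} leaves the usual square root gap. We do not treat times beyond the first caustic, or data with a spread of velocities. For such data the classical Coulomb limit has only recently been obtained, on a short time interval \cite{HL}, and we know of no quantum result uniform in $\hbar$.
\end{itemize}
\end{remarks}

The proof has three steps. First we show that the modulated energy is locally coercive up to an error of order $\hbar\eps$. This uses a localization at the length $\sqrt\hbar$, in the spirit of the ground state estimates \cite{CLY,LS}, and the stress tensor identity of \cite{Se}.

The energy alone bounds the fluctuation of the potential by $\sqrt{\hbar\eps}$, which may be much larger than $\hbar$. The second step removes this loss. The potential and the current are the collective variables of Bohm and Pines \cite{BP}. They perform plasma oscillations, driven by a singular integral of the stress, and the stress has size $\hbar\eps$ in $L^1$. To use an $L^1$ bound for operators that do not commute, we follow exponentials of the collective variables, as is done with Weyl operators in \cite{Hep,AN}. The third step turns the resulting bound on the potential into a bound on $\alpha$. The same exponentials give the lower bound.

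Section \ref{sec.energy} treats the modulated energy and Section \ref{sec.coll} the collective observables. Theorems \ref{main} and \ref{optimal}(ii) are proved in Section \ref{sec.rate}. Section \ref{sec.ex} contains the examples and the proof of Theorem \ref{optimal}(i).

\section{Modulated energy}\label{sec.energy}

The letters $C,c$ denote positive constants independent of $n$, $\hbar$ and the state. A density matrix is the partial trace of a wave function with values in $\ell^2$, and all our arguments apply unchanged to such functions. We therefore work with a wave function $\Psi$, and write $\EE$ for integration against $|\Psi|^2$. By approximation in $H^1$, we may take $\Psi\in H^2=\mathcal D(\mathbf H_n)$ when differentiating in time.

\subsection{Scales and weights}

Let $\kappa\in(0,1)$ be a constant, to be fixed in Proposition \ref{local}, and put
$$
\ell=\max\{\kappa\sqrt\hbar,\,n^{-1/3}\},\qquad e=\frac1{n\ell}\le\ell^2.
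$$
Choose a radial probability density $\chi$ with $\sqrt\chi\in C_c^\infty(B(0,1/8))$, and let $\chi_\ell=\ell^{-3}\chi(\cdot/\ell)$. We split
$$
V=V^\ell+U-\int U,\qquad V^\ell=V*\chi_\ell*\chi_\ell,\qquad U=\frac1{4\pi|x|}-\frac1{4\pi|x|}*\chi_\ell*\chi_\ell.
$$
By Newton's theorem, $U\ge0$ is supported in $|x|\le\ell/4$. Moreover, for some $c_0\le1/4$,
\begin{equation}\label{U}
U\le\frac C{|x|},\quad|\nabla U|\le\frac C{|x|^2},\quad U\ge\frac1{8\pi|x|}\ \text{ for }|x|\le c_0\ell,\quad\widehat U(k)\ge\frac{c\ell^2}{1+\ell^2|k|^2}.
\end{equation}
The last bound follows from $\widehat U(k)=(1-\widehat\chi(\ell k)^2)/(4\pi^2|k|^2)$. In terms of the smeared potential $\phi=V*\chi_\ell*\nu$ and its gradient $E=\nabla\phi$,
\begin{equation}\label{split}
V[\nu]=\|E\|_{L^2}^2+U[\nu]+O(e).
\end{equation}

Partition $\T$ into equal cubes $Q$ of diameter between $c_0\ell/2$ and $c_0\ell$. Let $\rho_Q$ be the normalized restriction of $\rho$ to $Q$. A \emph{weight} is a positive Lipschitz function $W$ with $|\nabla W|\le6W/\ell$, and $W_Q$ is its mean on $Q$. For $R\ge1$ define
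\begin{align*}
\mathcal K(W)&=\frac1n\sum_j\|W(x_j)^{1/2}D_j\Psi\|^2,\\
\mathcal N_R(W)&=\mathcal K(W)+\EE\int W|E|^2+e\,\EE\int W\,(d\mu+dy)+\sup_k\big|\EE\,k[\nu]\big|.
\end{align*}
The supremum runs over real symmetric measurable kernels with
\begin{equation}\label{short}
|k(y,y')|\le\frac{W(y)}{|y-y'|}\,1_{|y-y'|\le R\ell}.
\end{equation}
If $|k|\le\ell^{-1}W(y)1_{|y-y'|\le\ell}$, the diagonal contributes at most $e\int Wd\mu$. For such kernels,
\begin{equation}\label{diag}
\Big|\EE\iint k\,d\nu\,d\nu\Big|\le\mathcal N_1(W).
\end{equation}

\subsection{Local energy}

Consider a cell $\Omega=Q_1\times\dots\times Q_n$ of configuration space, with the norm of $L^2(\Omega,\rho^{\otimes n})$. Let $P_j$ be the orthogonal projection that averages $x_j$ against $\rho_{Q_j}$. For a set $I$ of labels, put
$$
\Theta_I(F)=\|F\|^2+\ell^2\sum_{j\in I}\|\nabla_jF\|^2.
$$

\begin{lem}\label{sum}
Let $g_j=g_j(x_j)$, $j\in I$, have mean zero for $\rho_{Q_j}$ and satisfy $|g_j|\le|x_j-y|^{-1}+\ell^{-1}$. The functions $g_j$ and the point $y$ may depend on the variables outside $I$. Then
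$$
\Big\|\sum_{j\in I}g_jF\Big\|^2\le C|I|\,\ell^{-2}\,\Theta_I(F).
$$
\end{lem}
\proof
The Poincar\'e and Hardy inequalities on a cube give
$$
\ell^{-1}\|(1-P_j)F\|+\|g_j(1-P_j)F\|\le C\|\nabla_jF\|.
$$
This bounds $\sum g_j(1-P_j)F$. Next, $\|g_jP_j\|\le C/\ell$ and $P_jg_jP_j=0$. For $i\ne j$ it follows that
$$
|\la g_iP_iF,g_jP_jF\ra|=|\la g_iP_i(1-P_j)F,\,g_jP_j(1-P_i)F\ra|\le C\|\nabla_iF\|\|\nabla_jF\|.
$$
Summing over $i\neq j$ and adding the diagonal terms bounds $\sum g_jP_jF$.
\fin

\begin{prop}\label{local}
Let $\kappa$ be small enough. To each $\Psi\in H^1$ one can associate a positive measure $W\mapsto\E(W)=\E(W,\Psi)$ on $\T$, which is a quadratic form in $\Psi$, such that
\begin{itemize}
\item[(i)] $\E(1)\le C\la\Psi,(\mathcal H+Ce)\Psi\ra$;
\item[(ii)] $c\,\E(W)\le\mathcal N_R(W)\le C_R\,\E(W)$ for every weight $W$ and every $R\ge1$.
\end{itemize}
\end{prop}
\proof
Until $\kappa$ is chosen, the constants do not depend on it. Let $K\ge1$ be a large constant. If $\ell>n^{-1/3}$, call a cube \emph{crowded} when $\mu(Q)>K\ell^3$. If $\ell=n^{-1/3}$, call every occupied cube crowded. In both cases a crowded cube has $\mu(Q)\ge\ell^3$, and it holds more particles than any uncrowded cube.

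Let $\mu_1$ be the part of $\mu$ in crowded cubes, and let $\nu_0=\nu-\mu_1$. Define
\begin{align*}
\mathcal P(W)&=\EE\,\frac1{n^2}\sum_{x_i\text{ in a crowded cube}}W(x_i)\Big(\frac1\ell+\sum_{j\ne i}U(x_i-x_j)\Big),\\
\mathcal Y(W)&=\frac1\ell\,\EE\sum_QW_Q\,\nu_0(Q)^2,\\
\E(W)&=\mathcal K(W)+\EE\int W(|E|^2+e)+\mathcal P(W)+\mathcal Y(W).
\end{align*}
Let $k$ satisfy \eqref{short}.

\emph{Crowded cubes.} By \eqref{U},
\begin{equation}\label{P}
\mathcal P(W)\ge\frac c\ell\,\EE\sum_QW_Q\,\mu_1(Q)^2.
\end{equation}
We have $|k[\nu]-k[\nu_0]|\le2\iint_{y\ne y'}|k|\,d\mu_1\,d(\mu+\rho)$. Pairs of particles closer than $c_0\ell$ are controlled by the definition of $\mathcal P$. The other pairs contribute at most $C_R\ell^{-1}W_Q\mu_1(Q)\mu(Q')$ for each pair of nearby cubes, and $\mu_1(Q)\mu(Q')\le\mu_1(Q)^2+\mu_1(Q')^2$. The term with $\rho$ is at most $C_R\ell^2\int Wd\mu_1$, and $\ell^3\mu_1(Q)\le\mu_1(Q)^2$. Hence
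\begin{equation}\label{crowd}
\EE\,|k[\nu]-k[\nu_0]|\le C_R\,\mathcal P(W).
\end{equation}
For the nonnegative kernel $k_W=\frac12(W(y)+W(y'))U(y-y')$, only the term with $\rho$ is negative. Since $e\le\ell^2$,
\begin{equation}\label{crowd2}
\EE\,k_W[\nu]\ge\EE\,k_W[\nu_0]+\tfrac12\mathcal P(W)-C\ell^2\,\EE\int Wd\mu_1.
\end{equation}
The constants in \eqref{P} and \eqref{crowd2} do not depend on $K$. We fix $K$ so large that $K\ell^3\ge2\rho(Q)$, and that for $W=1$ the last term of \eqref{crowd2} is at most $\frac14\mathcal P(1)+Ce\|\Psi\|^2$ in absolute value. This is possible by \eqref{P} if $\ell>n^{-1/3}$, and because $\ell^2=e$ otherwise.

\emph{Uncrowded cubes.} Restrict to a cell $\Omega$, on which the numbers $\nu_0(Q)$ are constant. Write $F=\Psi/\varphi^{\otimes n}$, so that $\|D_j\Psi\|=\hbar\|\nabla_jF\|$. Put $\bar\nu=\sum_Q\nu_0(Q)\rho_Q$ and $\xi_i=\delta_{x_i}-\rho_{Q_i}$, and let $k(\cdot,\cdot)$ be the bilinear form with kernel $k$. With sums over the particles in uncrowded cubes,
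\begin{equation}\label{hoeff}
k[\nu_0]=k(\bar\nu,\bar\nu)+\frac2n\sum_ik(\bar\nu,\xi_i)+\frac1{n^2}\sum_{i\ne j}k(\xi_i,\xi_j)+\frac1{n^2}\sum_ik[\xi_i].
\end{equation}
The sums are empty if $\ell=n^{-1/3}$. The last one is $O(e\int W)$.

For a cube $Q$, let $I(Q)$ consist of the particles in the uncrowded cubes within distance $R\ell$ of $Q$. Their number is at most $m=C_Rn\ell^3$. Lemma \ref{sum} gives
$$
\Big|\Big\la F,\sum_{x_i\in Q}k(\bar\nu,\xi_i)F\Big\ra\Big|\le C_RW_Q\sum_{Q'\text{ near }Q}|\nu_0(Q')|\;\|F\|\,\frac{\sqrt m}\ell\,\Theta_{I(Q)}(F)^{1/2}.
$$
The function $k_i=\sum_{j\ne i}k(\xi_i,\xi_j)$ satisfies $P_ik_iP_i=0$, so
$$
|\la F,k_iF\ra|\le\|(1-P_i)F\|\,\big(\|k_iF\|+\|k_iP_iF\|\big).
$$
Apply Lemma \ref{sum} to $F$ and to $P_iF$, with $y=x_i$ and $I=I(Q)\setminus\{i\}$. This yields
$$
\sum_{x_i\in Q}|\la F,k_iF\ra|\le C_RW_Q\,\frac m\ell\,\Theta_{I(Q)}(F).
$$
Now $m/(n^2\ell)=C_R\ell^2/n$. Summing over cubes and cells, we obtain
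\begin{equation}\label{uncrowd}
\big|\EE\big(k[\nu_0]-k(\bar\nu,\bar\nu)\big)\big|\le C_R\Big(\mathcal Z+\sqrt{\mathcal Y(W)\mathcal Z}\Big),\qquad\mathcal Z=\kappa^4\mathcal K(W)+e\|\Psi\|^2\int W.
\end{equation}
Clearly $\EE|k(\bar\nu,\bar\nu)|\le C_R\mathcal Y(W)$. Also $e\,\EE\int Wd\mu\le C\E(W)$. With \eqref{crowd} and \eqref{uncrowd}, this proves the upper bound in (ii).

\emph{Proof of (i).} Let $\psi=\sum_Q\nu_0(Q)b_Q$, where $b_Q$ is a fixed nonnegative bump rescaled to $Q$. Then $\int\psi\,d\bar\nu\ge c\sum\nu_0(Q)^2$, while by \eqref{U},
$$
\sum_k\frac{|\widehat\psi(k)|^2}{\widehat U(k)}\le C\big(\ell^{-2}\|\psi\|^2_{L^2}+\|\nabla\psi\|^2_{L^2}\big)\le C\ell\sum_Q\nu_0(Q)^2.
$$
The Cauchy--Schwarz inequality gives $\EE\,U(\bar\nu,\bar\nu)\ge c\mathcal Y(1)$. Combining this with \eqref{split}, \eqref{crowd2} and \eqref{uncrowd},
$$
2\la\Psi,\mathcal H\Psi\ra\ge(1-C\kappa^4)\mathcal K(1)+\EE\|E\|_{L^2}^2+\tfrac14\mathcal P(1)+c\mathcal Y(1)-Ce\|\Psi\|^2.
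$$
We fix $\kappa$ with $C\kappa^4\le1/2$.

\emph{Lower bound in (ii).} If $\ell>n^{-1/3}$, a crowded cube has $2\rho(Q)\le\mu(Q)\le2\nu(Q)$. If $\ell=n^{-1/3}$, then $\ell^2=e$. In both cases, every cube satisfies
$$
\ell^{-1}\nu_0(Q)^2+\ell^2\mu_1(Q)\le C\big(\ell^{-1}\nu(Q)^2+e\mu(Q)+e\ell^3\big).
$$
By \eqref{diag}, $\mathcal Y(W)+\ell^2\EE\int Wd\mu_1\le C\mathcal N_1(W)$. Then \eqref{crowd2} and \eqref{uncrowd} give $\mathcal P(W)\le C\mathcal N_1(W)$.
\fin

From now on $\kappa$ is fixed, so that $\hbar\le C\ell^2$. For vector fields $\beta$ and $v$, let
$$
\L(\beta)=\int\beta\cdot\nabla V*\nu,\qquad\mathcal C(v)=\frac12\iint_{y\ne y'}(v(y)-v(y'))\cdot\nabla V(y-y')\,d\nu\,d\nu.
$$
Since $\nu$ has mass zero, $\L(\nabla g)=\int g\,d\nu$.

\begin{lem}\label{forms}
Let $W$ and $b$ be weights.
\begin{itemize}
\item[(a)] If $|g|\le b$, then $\EE|\int g\,d\nu|^2\le C\ell^{-2}\E(W)\int b^2/W$.
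\item[(b)] If $|\beta|\le b$, then $\EE|\L(\beta)|^2\le C\E(W)\int b^2/W$.
\item[(c)] If $|\nabla v|\le W$, then $|\EE\,\mathcal C(v)|\le C\E(W)$.
\end{itemize}
\end{lem}
\proof
(a) Put $g_Q=g1_Q/b_Q$. By \eqref{diag}, $\ell^{-1}\EE\sum W_Q|\int g_Q\,d\nu|^2\le C\E(W)$. Apply the Cauchy--Schwarz inequality to $\int g\,d\nu=\sum b_Q\int g_Q\,d\nu$.

(b) We have $\L(\beta)=\int(\chi_\ell*\beta)\cdot E+\int\beta\cdot\nabla U*\nu$. The first term is bounded by Cauchy--Schwarz. The second is $\int g\,d\nu$ with $|g|\le C\ell b$, so (a) applies.

(c) The contribution of $U$ is a multiple of a kernel of type \eqref{short}. Since $\chi_\ell*\nu=-\dv E$, the contribution of $V^\ell$ is
$$
\int E\cdot\chi_\ell*(v\nu)=-\int(v\cdot E)\dv E+\int E\cdot\gamma,\qquad\gamma(z)=\int\chi_\ell(z-y)\big(v(y)-v(z)\big)\,d\nu(y).
$$
As $E$ is a gradient, the first term equals $\int\big(E\cdot(\nabla v)E-\frac12|E|^2\dv v\big)$, which is bounded by $C\int W|E|^2$. Finally, $\int|\gamma|^2/W$ is a quadratic form in $\nu$ whose kernel is bounded by $C\ell^{-1}W(y)1_{|y-y'|\le\ell}$. We conclude by \eqref{diag}.
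\fin

\subsection{Propagation of the energy}

Write $\omega=\nabla\rho/(2\rho)$, $w=u-i\hbar\omega$, $\dv_\rho v=\rho^{-1}\dv(\rho v)$ and $(\nabla v)_{ab}=\partial_av_b$. For an operator $B$, let $\Re B=(B+B^*)/2$. Then $D=-i\hbar\nabla-w$ and, for real $v$,
\begin{equation}\label{j}
\mathsf j(v)=\Re(v\cdot D)=v\cdot D-\tfrac{i\hbar}2\dv_\rho v=D^*\cdot v+\tfrac{i\hbar}2\dv_\rho v.
\end{equation}
Let $h=-\frac{\hbar^2}2\Delta+V*\rho$ and $B^\bullet=\partial_tB+\frac i\hbar[h,B]$. The Hartree equation gives
$$
\varphi^{-1}\big(\partial_t+\tfrac i\hbar h\big)\varphi=\partial_t-\tfrac{i\hbar}2\Delta+w\cdot\nabla.
$$
Consequently, for any function $f$,
\begin{equation}\label{bullet}
D^\bullet=-(\nabla w)D,\qquad f^\bullet=\partial_tf+u\cdot\nabla f+\mathsf j(\nabla f).
\end{equation}
Up to a scalar, $\mathbf H_n=\sum h_j+n\mathcal F$ with $\mathcal F=\frac12V[\nu]$. We write $\DD=\partial_t+\frac i\hbar[\mathbf H_n,\cdot\,]$.

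\begin{prop}\label{energy}
For $0\le t\le T$ we have $\E(1,\Psi_t)\le C(\eta+e)$.
\end{prop}
\proof
By \eqref{bullet} and $\partial_t\rho+\dv(\rho u)=0$,
$$
\DD D_j=-(\nabla w)(x_j)D_j-n\nabla_j\mathcal F,\qquad\DD\mathcal F=\mathcal C(u)+\sum_j\Re(\nabla_j\mathcal F\cdot D_j).
$$
The terms with $\nabla_j\mathcal F$ cancel in $\DD\mathcal H$, and we are left with
$$
\DD\mathcal H=\mathcal C(u)-\frac1n\sum_j\Re\big(D^*\cdot(\nabla w)D\big)_j.
$$
To justify this, note that $\mathcal H-\mathbf H_n/n$ is a first order operator with smooth coefficients. By Hardy's inequality its derivative $\DD(\mathcal H-\mathbf H_n/n)$ is a bounded form on $H^1$. It can thus be computed on smooth functions vanishing near the collisions, which are dense in $H^1$.

Lemma \ref{forms}(c) now gives $|\frac d{dt}\la\Psi_t,\mathcal H\Psi_t\ra|\le C\E(1,\Psi_t)$. Proposition \ref{local}(i) and Gronwall's lemma finish the proof.
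\fin

\section{Collective observables}\label{sec.coll}

\subsection{Equation of motion}

For a smooth function $f$ and a smooth vector field $v$, both depending on time, put
$$
A(f,v)=\int f\,d\nu+J(v).
$$
We also introduce the stress and the dispersive term
\begin{align*}
\mathcal T(v)&=\frac1n\sum_j\Re\big(D^*\cdot(\nabla v)D\big)_j-\mathcal C(v),\\
g_v&=-\frac{\hbar^2}2\dv_\rho z,\qquad z=\tfrac12\Delta v+\omega\cdot\nabla v+v\cdot\nabla\omega.
\end{align*}

\begin{lem}\label{motion}
If $f$ and $v$ are real and
\begin{equation}\label{eqv}
\partial_tv+u\cdot\nabla v-v\cdot\nabla u+\nabla f=0,
\end{equation}
then, as forms on $H^1$,
$$
\DD A(f,v)=\int(\partial_tf+u\cdot\nabla f)\,d\nu-\L(\rho v)+\L(\nabla g_v)+\mathcal T(v).
$$
\end{lem}
\proof
First, $\DD\int f\,d\nu=\int(\partial_tf+u\cdot\nabla f)\,d\nu+J(\nabla f)$. Next, by \eqref{j} and \eqref{bullet},
$$
(v\cdot D)^\bullet=(\partial_tv+u\cdot\nabla v-v\cdot\nabla u)\cdot D+D^*\cdot(\nabla v)D+i\hbar\,z\cdot D.
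$$
We have $\Re(i\hbar z\cdot D)=g_v$. Since $\int g_v\rho=0$, its average over the particles is $\L(\nabla g_v)$. Finally,
$$
\frac i\hbar[n\mathcal F,J(v)]=-\iint_{y\ne y'}v(y)\cdot\nabla V(y-y')\,d\mu(y)\,d\nu(y')=-\L(\rho v)-\mathcal C(v).
$$
Adding these identities and using \eqref{eqv} gives the claim.
\fin

\subsection{Exponentials}

Call a real pair $(f,v)$ \emph{$W$-small} if, for some fixed constant $C_1$,
$$
|v|^2\le C_1\,e\,\frac W{\sup W},\qquad\ell|\nabla v|+|\nabla f|+\hbar|\nabla\dv_\rho v|\le C_1\sqrt e.
$$

\begin{lem}\label{stable}
If $(f,v)$ is $W$-small, then $\E(W,e^{inA(f,v)/\hbar}\Psi)\le C\E(W,\Psi)$, where $C$ depends on $C_1$.
\end{lem}
\proof
Up to a phase, the unitary is $(e^{ia/\hbar})^{\otimes n}$ with $a=f+\mathsf j(v)$. By Proposition \ref{local}(ii), it suffices to bound each term of $\mathcal N_1(W)$ in the new state. We have
$$
\tfrac i\hbar[D,a]=(\nabla v)D+\nabla\big(f-\tfrac{i\hbar}2\dv_\rho v\big),\qquad\tfrac i\hbar[W,a]=-v\cdot\nabla W.
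$$
Since $\sqrt e\le\ell$, the operator $B=D^*\cdot WD+eW$ satisfies $\pm\frac i\hbar[B,a]\le CB$. Gronwall's lemma controls the first and third terms of $\mathcal N_1(W)$.

The other terms depend only on the law of the positions. The new law is the image of the old one when every particle is moved by $X=X^1$, where $X^\vartheta$ is the flow of $-v$. This map is bi-Lipschitz and moves points by at most $C\ell$. Moreover, $\zeta=X_\#\rho-\rho$ satisfies $|\zeta|\le C\sqrt e/\ell$. The measure $\nu$ is replaced by $X_\#\nu+\zeta$. For $k$ as in \eqref{short} with $R=1$,
$$
k[X_\#\nu+\zeta]=k(X\cdot,X\cdot)[\nu]+\int g\,d\nu+k(\zeta,\zeta),\qquad|g|\le C\ell\sqrt e\,W,\qquad|k(\zeta,\zeta)|\le Ce\int W.
$$
Its expectation is $O(\E(W,\Psi))$, by Proposition \ref{local}(ii) with a larger $R$ and by Lemma \ref{forms}(a).

The change of $E$ is $\int_0^1\nabla\dv V*\chi_\ell*(v\,X^\vartheta_\#\mu)\,d\vartheta$, and $\nabla\dv V*$ is bounded on $L^2$. Its squared norm in $L^2(Wdy)$ is therefore at most
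$$
\sup W\int_0^1\big\|\chi_\ell*(|v|\,X^\vartheta_\#\mu)\big\|_{L^2}^2\,d\vartheta\le\frac{Ce}{\ell^3}\sum_QW_Q\mu(Q)^2\le\frac C\ell\sum_QW_Q\nu(Q)^2+Ce\int W.
$$
We conclude by \eqref{diag}.
\fin

\begin{lem}\label{duhamel}
Let $A_s=A(f_s,v_s)$, with $f_s,v_s$ real, satisfy $\DD A_s=\mathcal T(v_s)+\L(\beta_s)$. For $\tau>0$ put
$$
Y(s)=1-\Re\la\Psi_s,e^{i\tau A_s}\Psi_s\ra=\tfrac12\|(e^{i\tau A_s}-1)\Psi_s\|^2.
$$
Suppose that at time $s$ there are weights $W,b$ and a number $\lambda$ such that $\frac{\tau\hbar}n(f_s,v_s)$ is $W$-small, $|\nabla v_s|\le\lambda W$ and $|\beta_s|\le b$. Then
$$
|Y'(s)|\le C\tau\lambda\,\E(W,\Psi_s)+C\tau\Big(Y(s)\,\E(W,\Psi_s)\int\frac{b^2}W\Big)^{1/2}.
$$
\end{lem}
\proof
The operator $e^{i\vartheta\tau A_s}$ is a composition with a smooth diffeomorphism, times a smooth function, so it preserves Sobolev spaces. With $\Psi^\vartheta=e^{i\vartheta\tau A_s}\Psi_s$, Duhamel's formula reads
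$$
Y'(s)=\tau\int_0^1\Im\big\la\Psi^{\vartheta-1},\big(\mathcal T(v_s)+\L(\beta_s)\big)\Psi^\vartheta\big\ra\,d\vartheta.
$$
By Lemma \ref{stable}, $\E(W,\Psi^\vartheta)\le C\E(W,\Psi_s)$ for $|\vartheta|\le1$. By Lemma \ref{forms}(c), the forms $\pm\mathcal T(v_s)$ are bounded by the nonnegative form $C\lambda\E(W,\cdot)$. This gives the first term.

The operator $\L(\beta_s)$ is multiplication by a real function, so in its contribution we may replace $\Psi^{\vartheta-1}$ by $\Psi^{\vartheta-1}-\Psi^\vartheta$. This vector has norm $\sqrt{2Y(s)}$, and Lemma \ref{forms}(b) gives the second term.
\fin

\subsection{Plasma oscillations}

Fix $t\in[0,T]$, and let $X_s$ be the flow of $u$ with $X_t=\mathrm{id}$. For a distribution $\psi$ on $\T$, let $(f_s^\psi,v_s^\psi)_{0\le s\le t}$ solve \eqref{eqv} together with
\begin{equation}\label{eqf}
\partial_sf+u\cdot\nabla f+V*\dv(\rho v)=0,\qquad(f_t,v_t)=(V*\chi_\ell*\psi,\,0).
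\end{equation}
This is the adjoint of the linearized Euler--Poisson system. Since $-\L(\rho v)=\int V*\dv(\rho v)\,d\nu$, Lemma \ref{motion} reduces for real $\psi$ to
\begin{equation}\label{plasma}
\DD A(f^\psi,v^\psi)=\mathcal T(v^\psi)+\L(\nabla g_{v^\psi}).
\end{equation}

\begin{lem}\label{kernel}
Let $\psi=\delta_x$ and $d(y)=\ell+|y-X_s(x)|$. Then
$$
|\nabla^kf_s^\psi|\le C_k\,d^{-1-k},\qquad|\nabla^kv_s^\psi|\le C_k\,d^{-2-k}\qquad(k\ge0).
$$
Moreover, $\int_\T\|A(f_0^{\delta_x},v_0^{\delta_x})\Psi_0\|^2\,dx\le C\sigma$.
\end{lem}
\proof
The unknown $Z=\big((1-\Delta)^{1/2}(f\circ X_s),\,v\circ X_s\big)$ solves $\partial_sZ=B_sZ$. By \eqref{wkb}, $B_s$ is a bounded family of matrices of pseudodifferential operators of order zero.

We use the commutator characterization \cite{CM,RT}: an operator on a closed manifold is pseudodifferential of order zero if and only if it is bounded on $L^2$ together with all its iterated commutators with smooth vector fields. The norms of these commutators control the symbol seminorms. An iterated commutator of the propagator of $B_s$ solves the same linear equation, with a source made of lower order commutators. By induction and Gronwall's lemma, the propagator is a bounded family of order zero.

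Hence $f_s\circ X_s$ and $v_s\circ X_s$ are obtained from $\chi_\ell*\psi$ by operators of order $-2$ and $-1$. An operator $P$ of order $m>-3$ satisfies
$$
|P(\chi_\ell(\cdot-x))(y)|\le C(\ell+|y-x|)^{-3-m}.
$$
For $|y-x|\ge\ell$ this is the usual kernel estimate. Otherwise it follows from $\sum_k(1+|k|)^m|\widehat\chi(\ell k)|\le C\ell^{-3-m}$. This proves the pointwise bounds.

Let $\mathcal X$ be the Hilbert space of complex pairs $(f,v)$ with squared norm
$$
\|f\|_{H^2}^2+\sum_k(1+|k|^2)(1+\hbar|k|^2)^2|\widehat v(k)|^2.
$$
Since $\hbar\le C\ell^2$, the map $\psi\mapsto(f_0^\psi,v_0^\psi)$ is bounded from $L^2$ to $\mathcal X$, uniformly in $n$ and $\hbar$. By the definition of $\sigma$, the map $(f,v)\mapsto A(f,v)\Psi_0$ has squared Hilbert--Schmidt norm at most $C\sigma$ on $\mathcal X$. The integral in the statement is the squared Hilbert--Schmidt norm of the composition.
\fin

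\section{Rate of convergence}\label{sec.rate}

\subsection{Estimate of the potential}

Let $G(a)=\sqrt{1+a^2}-1$. This function is convex, $1$-Lipschitz and comparable to $\min\{a^2,|a|\}$.

\begin{prop}\label{potential}
At every time $t\in[0,T]$,
$$
\EE\int_\T G\big(\phi(x)/\hbar\big)\,dx\le C\Big(\frac\sigma{\hbar^2}+L^2\,\frac{\eta+e}\hbar\Big).
$$
\end{prop}
\proof
Fix $x\in\T$ and $\theta\in(0,1]$. Let $A_s=A(f_s^{\delta_x},v_s^{\delta_x})$, so that $A_t=\phi(x)$. We apply Lemma \ref{duhamel} to \eqref{plasma} with
$$
\tau=\theta/\hbar,\qquad W=W_{x,s}=d^{-3},\qquad\lambda=C,\qquad b=C\hbar^2d^{-6}.
$$
By Lemma \ref{kernel}, the pair $\frac\theta n(f_s,v_s)$ is $W$-small, because $1/(n\ell^2)=e/\ell\le\sqrt e$ and $\hbar\le C\ell^2$. Also $\int b^2/W\le C\hbar^4\ell^{-6}\le C\hbar$. Therefore
$$
|Y'(s)|\le Y(s)+\frac{C\theta}\hbar\,\E(W_{x,s},\Psi_s),\qquad Y(0)\le\frac{\theta^2}{2\hbar^2}\|A_0\Psi_0\|^2.
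$$
We have $\int W_{x,s}(y)\,dx\le CL$ for every $y$. Since $\E(\cdot,\Psi_s)$ is a positive measure, Proposition \ref{energy} gives $\int\E(W_{x,s},\Psi_s)\,dx\le CL(\eta+e)$. Gronwall's lemma and Lemma \ref{kernel} now yield
\begin{equation}\label{cos}
\EE\int_\T\Big(1-\cos\frac{\theta\phi(x)}\hbar\Big)dx\le C\Big(\frac{\theta^2\sigma}{\hbar^2}+\theta L\,\frac{\eta+e}\hbar\Big).
\end{equation}
For real $a$,
$$
G(a)\le C\int_0^1(1-\cos\theta a)\frac{d\theta}{\theta^2}\le C\hbar a^2+C\int_\hbar^1(1-\cos\theta a)\frac{d\theta}{\theta^2}.
$$
Take $a=\phi(x)/\hbar$. For the first term, Poincar\'e's inequality gives $\EE\|\phi\|_{L^2}^2\le C\EE\|E\|_{L^2}^2\le C(\eta+e)$. For the second, integrate \eqref{cos} in $\theta$.
\fin

\subsection{Proof of the main theorem}

If $\ell=n^{-1/3}$, then $\eps\ge\kappa^3$ and Theorem \ref{main} is trivial. We may thus assume $\ell=\kappa\sqrt\hbar$, so that $e=\hbar\eps/\kappa$.

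Let $\pi$ be the projection $|\varphi_t\ra\la\varphi_t|$ acting on $x_1$, so that $\alpha=\|(1-\pi)\Psi\|^2$. The measure $\nu'=\nu-\delta_{x_1}/n$ does not depend on $x_1$. The part of $n\mathcal F$ that depends on $x_1$ is $V*\nu'(x_1)$, and $\pi^\bullet=0$. Hence
$$
|\alpha'|=\frac2\hbar\,\big|\Im\la(1-\pi)\Psi,\,(U*\nu'+\Phi)(x_1)\,\pi\Psi\ra\big|,\qquad\Phi=V^\ell*\nu'.
$$
Since $\rho$ is bounded, every function $\Xi\ge0$ satisfies
\begin{equation}\label{proj}
\la\pi\Psi,\Xi\,\pi\Psi\ra\le C\,\EE\int\Xi(y,x_2,\dots,x_n)\,dy.
\end{equation}
The kernel $U*U$ is at most $C\ell$ and has range $\ell/2$. By \eqref{diag} and Proposition \ref{energy}, $\EE\|U*\nu'\|_{L^2}^2\le C\ell^2(\eta+e)$. The term $U*\nu'$ therefore contributes at most $\alpha+C(\eta+e)/\hbar$ to $|\alpha'|$.

Split $\Phi=\Phi1_{|\Phi|\le\hbar}+\Phi_>$. By \eqref{proj}, the first part contributes at most $\alpha+C\EE\int G(\Phi/\hbar)$. For the second,
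\begin{align*}
\frac2\hbar\big|\Im\la(1-\pi)\Psi,\Phi_>\pi\Psi\ra\big|&=\frac2\hbar\big|\Im\la\Psi,\Phi_>\pi\Psi\ra\big|\le\frac1\hbar\big(\la\Psi,|\Phi_>|\Psi\ra+\la\pi\Psi,|\Phi_>|\pi\Psi\ra\big)\\
&\le C\,\EE\,G(\Phi(x_1)/\hbar)+C\,\EE\int G(\Phi/\hbar).
\end{align*}
We have $|\Phi-\chi_\ell*\phi|\le Ce$, so replacing $\Phi$ by $\chi_\ell*\phi$ costs $Ce/\hbar$. Jensen's inequality gives $\int G(\chi_\ell*\phi/\hbar)\le\int G(\phi/\hbar)$. By symmetry, Jensen's inequality again, and the identity $\chi_\ell*\mu=\chi_\ell*\rho-\Delta\phi$,
$$
\EE\,G\big(\chi_\ell*\phi(x_1)/\hbar\big)\le\EE\int G(\phi/\hbar)\,(\chi_\ell*\rho-\Delta\phi)\le C\,\EE\int G(\phi/\hbar)+\frac1\hbar\,\EE\|E\|_{L^2}^2.
$$
The last step is an integration by parts, with $|G'|\le1$. Altogether,
$$
|\alpha'|\le2\alpha+C\,\EE\int G(\phi/\hbar)+C\,\frac{\eta+e}\hbar.
$$
Proposition \ref{potential} and Gronwall's lemma prove Theorem \ref{main}.
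\fin

\subsection{Proof of the lower bound}

We now prove Theorem \ref{optimal}(ii). A ball free of excitations has Poisson-size density fluctuations and almost no current. We show that the plasma oscillation turns the former into a current, so that most balls cannot stay free of excitations.

The assumption means $\eta\le\Lambda e$, so $\E(1,\Psi_s)\le Ce$. Let $M$ be a large number. The constants below depend on $\Lambda$ but not on $M$. Put
$$
r=M\ell,\qquad t=1/M,\qquad\tau=M\sqrt{n/r^3}.
$$
Once $M$ is fixed, we take $\hbar$ and $1/n$ so small that $r\le1/8$. Note that $\hbar/r^2\le CM^{-2}$ and $nr^3\ge M^3$.

\emph{The observable.} Fix a smooth function $0\le f^*\le1$, supported in the unit ball, with $f^*(0)=1$. For $x\in\T$, let $f_s$ solve $\partial_sf+u\cdot\nabla f=0$ with $f_t=f^*((\cdot-x)/r)$. Let $v_s$ solve \eqref{eqv} with $(s-t)f_s$ in place of $f$, and with $v_t=\nabla f_t/\rho_t$. Both are transport equations. For large $M$ their solutions are compactly supported in the ball $B_s=B(X_s(x),2r)$, and
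$$
|\nabla^kf_s|\le C_kr^{-k},\qquad|\nabla^kv_s|\le C_kr^{-1-k},\qquad|\nabla f_s-\rho_sv_s|\le Ct/r.
$$
The last bound holds because the difference vanishes at $s=t$ and its derivative along the flow is $O(1/r)$. By Lemma \ref{motion}, $A_s=A((s-t)f_s,v_s)$ satisfies $\DD A_s=\mathcal T(v_s)+\L(\beta_s)$, where
$$
\beta_s=\nabla f_s-\rho_sv_s+\nabla g_{v_s},\qquad|\beta_s|\le Ct/r+C\hbar^2/r^5\le Ct/r.
$$
We apply Lemma \ref{duhamel} with $W=(1+|y-X_s(x)|/r)^{-4}$, $\lambda=C/r^2$ and $b=CtW/r$. The smallness condition holds since $\tau\hbar/(nr)=M\hbar r^{-2}(nr)^{-1/2}\le C\sqrt e$. We have $\int\E(W,\Psi_s)\,dx\le Cr^3e$, $\int b^2/W\le Ct^2r$ and $Y\le2$. Therefore
\begin{equation}\label{lb1}
\int|Y(t)-Y(0)|\,dx\le C\tau t\,\big(re+tr^2\sqrt e\big)\le CM^{-1/2}.
\end{equation}

\emph{Local condensation.} Let $s\in\{0,t\}$ and $B=B_s$. Let $\varphi_B$ be the normalized restriction of $\varphi_s$ to $B$. Put $\pi_B=1_{B^c}+|\varphi_B\ra\la\varphi_B|$ and $\Pi=\pi_B^{\otimes n}$. The projection $1-\pi_B\le1_B$ annihilates $\varphi_s$, so
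\begin{equation}\label{lb2}
\int\|(1-\Pi)\Psi_s\|^2\,dx\le n\int\|1_B(x_1)(1-\pi)\Psi_s\|^2\,dx\le Cnr^3\alpha(s).
\end{equation}

\emph{Time $t$.} Here $A_t=J(v_t)$. The operator $\mathsf j(v_t)$ vanishes on functions supported in $B^c$. It maps $\varphi_B$ to $-\frac{i\hbar}2(\dv_\rho v_t)\varphi_B$, which is orthogonal to the range of $\pi_B$. The vectors $\mathsf j(v_t)_j\Pi\Psi_t$ are thus mutually orthogonal, and
$$
\|A_t\Pi\Psi_t\|^2\le\frac{C\hbar^2}{nr^4}\,\EE\mu(B).
$$
Since $Y(t)\le4\|(1-\Pi)\Psi_t\|^2+\tau^2\|A_t\Pi\Psi_t\|^2$ and $\int\mu(B)\,dx\le Cr^3$, we get
\begin{equation}\label{lb3}
\int Y(t)\,dx\le Cnr^3\alpha(t)+CM^{-2}.
\end{equation}

\emph{Time $0$.} Up to a phase, $e^{i\tau A_0}=(e^{i\tau a/n})^{\otimes n}$ with $a=-tf_0+\mathsf j(v_0)$. Let $z_0=\la\varphi_B,e^{i\tau a/n}\varphi_B\ra$. Since $e^{i\tau a/n}$ is the identity outside $B$,
$$
1-Y(0)\le2\|(1-\Pi)\Psi_0\|+\EE\,|z_0|^{n\mu(B)}.
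$$
We have $a\varphi_B=(-tf_0-\frac{i\hbar}2\dv_\rho v_0)\varphi_B$. The variance of $a$ in the state $\varphi_B$ is therefore at least that of $tf_0$, hence at least $ct^2$. Applying $a$ once more gives $\|a^2\varphi_B\|\le Ct^2$. Now $(\tau t/n)^2=1/(nr^3)\le M^{-3}$. A fourth order Taylor expansion of $|z_0|^2$ thus gives $|z_0|\le e^{-c/(nr^3)}$ for large $M$.

Next, $\mu(B)\ge\int f_0\,d\mu\ge cr^3-|\L(\nabla f_0)|$. By Lemma \ref{forms}(b),
$$
\int\EE|\L(\nabla f_0)|^2\,dx\le Cr^4e\le Cr^6M^{-2}.
$$
Chebyshev's inequality and \eqref{lb2} give a constant $c_1>0$, independent of $M$, with
\begin{equation}\label{lb4}
\int Y(0)\,dx\ge c_1-CM^{-2}-C\sqrt{nr^3\alpha(0)}.
\end{equation}
Compare \eqref{lb1}, \eqref{lb3} and \eqref{lb4}, and fix $M\ge1/T$ large enough. We obtain
$$
\max\{\alpha(0),\alpha(t)\}\ge\frac c{nr^3}\ge\frac c{M^3}\min\{1,\eps\}.
$$
\fin

\section{Examples}\label{sec.ex}

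\subsection{Product states}\label{sub.product}

For $\Psi=\varphi_0^{\otimes n}$ we have $\alpha(0)=\eta=0$. Independence and \eqref{j} give $\sigma\le C/n$, so Theorem \ref{main} yields $\alpha(t)\le C/(n\hbar^2)$.

An elementary comparison shows why product states stop at this threshold. Take $\varphi_0=1$ and $\tilde\varphi_0=(1+\hbar\cos2\pi x^1)^{1/2}$. Their scalar product is $1-O(\hbar^2)$. If $n\hbar^2\to0$, the two product states are therefore close in norm at all times. Linearizing \eqref{grenier}, on the other hand, gives
$$
\tilde\varphi_t=\exp\Big(-\frac{i\sin t}{4\pi^2}\cos2\pi x^1\Big)+O(\hbar),\qquad\varphi_t=1.
$$
For $0<t<\pi$ the Hartree approximation thus fails for at least one of the two states. The cause is the unscreened fluctuation of the potential, of size $n^{-1/2}$.

\subsection{Screened states}

We prove Theorem \ref{optimal}(i). The state must have small charge fluctuations at large scales, while each particle remains almost independent of the others. We use a hierarchical construction, inspired by the hierarchical Coulomb gas \cite{Ch}. Put $\lambda=\sqrt\hbar$, so that $n\lambda^3=1/\eps\ge1$.

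\emph{Construction.} Bisect $\T$ repeatedly, cycling through the three coordinates. The boxes of generation $j$ have sides comparable to $R_j=2^{-j/3}$. Stop at the first generation with $R_j\le\lambda$. For the earlier generations put $s_j^2=n\lambda^2R_j\ge1$.

All $n$ labels start in $\T$. The labels in a box $B$ of generation $j$ receive signs $\varsigma_i=\pm1$, which send them to one half of $B$ or the other. The signs have probability proportional to
$$
\exp\big(-S_B^2/(2s_j^2)\big),\qquad S_B=\sum_{i\in B}\varsigma_i,
$$
and are drawn independently in different boxes. The law of $S_B$ is a discrete Gaussian times a binomial coefficient that is nonincreasing in $|S_B|$. Hence, conditionally on the earlier generations, $S_B$ has mean zero and variance at most $Cs_j^2$.

Let $y_i$ be independent and uniform in their final boxes. Let $z_i$ be $y_i$ plus an independent variable with density $\chi_\lambda$. Denote the joint densities of the $y_i$ and of the $z_i$ by $\mathsf P^0$ and $\mathsf P$. By Moser's theorem \cite{Mo}, there is a diffeomorphism $\mathsf T$ of $\T$ carrying Lebesgue measure to $\rho_0$, with bounds depending only on $(M_k)$. Define
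$$
\Psi(x_1,\dots,x_n)=\mathsf P(\mathsf T^{-1}x_1,\dots,\mathsf T^{-1}x_n)^{1/2}\prod_j\varphi_0(x_j).
$$
This function is smooth, symmetric and normalized, and $|\Psi|^2$ is the law of the points $x_i=\mathsf Tz_i$.

\emph{Depletion.} Let $\mathsf Q^0$ be the analogue of $\mathsf P^0$ for the labels $2,\dots,n$, with the same $s_j$. We estimate the relative entropy of $\mathsf P^0$ with respect to $1\otimes\mathsf Q^0$ by the chain rule.

In generation $j$, the two rules differ only in the box containing the label $1$. With $S'=S_B-\varsigma_1$, the likelihood ratio there is $\exp(-\varsigma_1S'/s_j^2)$, divided by an average of $\cosh(S'/s_j^2)\ge1$. The contribution of this generation is thus at most
$$
\EE\Big[\frac{S'}{s_j^2}\tanh\frac{S'}{s_j^2}\Big]\le\frac C{s_j^2}.
$$
The sum over $j$ is at most $C\eps$. Relative entropy dominates the squared Hellinger distance, so
\begin{equation}\label{hell}
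\big\|\sqrt{\mathsf P^0}-1\otimes\sqrt{\mathsf Q^0}\big\|_{L^2}^2\le C\eps.
\end{equation}
This distance does not increase when some of the variables are convolved with $\chi_\lambda$. Therefore $\alpha(0)\le C\eps$.

\emph{Kinetic energy.} Let $g\ge0$ be a function on $\T$. Put $\iota=|\nabla\chi_\lambda|^2/\chi_\lambda$, so that $\int\iota=C\lambda^{-2}$, and put $m=\chi_\lambda*\sqrt g$. Since $\int\nabla\chi_\lambda=0$, we may subtract $m(z)^2$ from $g$ in $\nabla\chi_\lambda*g(z)$. The Cauchy--Schwarz inequality then gives
$$
|\nabla\chi_\lambda*g(z)|^2\le4\,\chi_\lambda*g(z)\int\iota(z-y)\big(\sqrt{g(y)}-m(z)\big)^2dy.
$$
It follows that $\|\nabla\sqrt{\chi_\lambda*g}\|_{L^2}^2\le C\lambda^{-2}\|\sqrt g-a\|_{L^2}^2$ for every constant $a$. Apply this in the first variable, after convolving the others, and use \eqref{hell}. We obtain
$$
\|D_1\Psi\|^2\le C\hbar^2\lambda^{-2}\eps=C\hbar\eps.
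$$

\emph{Potential.} Given the final boxes, the $z_i$ are independent, with laws $m_i$ supported in sets of diameter $C\lambda$. Let $B^\pm$ be the halves of $B$, and let $h_B=(1_{B^+}-1_{B^-})/|B|$. Then
$$
\bar\nu:=\frac1n\sum_im_i-1=\chi_\lambda*\frac1n\sum_BS_Bh_B.
$$
The $S_B$ are uncorrelated. In generation $j$ we have $|\widehat h_B(k)|\le CR_j|k|$ and $\|h_B\|_{L^2}^2=R_j^{-3}$. Thus $\|h_B\|_{H^{-q}}^2\le CR_j^{2q-3}$ for $q=1,2$, and
$$
\EE\|\bar\nu\|_{H^{-q}}^2\le\frac C{n^2}\sum_jR_j^{-3}s_j^2R_j^{2q-3}\le\frac{C\lambda^{2q-3}}n=C\hbar^q\eps.
$$
The push-forward by $\mathsf T$ is bounded on $H^{-q}$. Since $V$ is of positive type, the conditional expectation of $V[\nu]$ is at most $V(\mathsf T_\#\bar\nu,\mathsf T_\#\bar\nu)$. With the kinetic bound, the case $q=1$ gives $\eta\le C\hbar\eps$.

Moreover, $\|\delta_z-\delta_{z'}\|_{H^{-2}}^2\le C|z-z'|$. Conditional independence and the case $q=2$ give
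$$
\EE\|V*\nu\|_{L^2}^2\le C\hbar^2\eps+C\lambda/n\le C\hbar^2\eps.
$$

\emph{Current.} The function $\Psi/\varphi_0^{\otimes n}$ is positive, so
$$
J(v)\Psi=-\frac{i\hbar}{2n}\,\Psi\sum_j\frac{\dv_j\big(v(x_j)|\Psi|^2\big)}{|\Psi|^2}.
$$
Let $q_y$ be the density of $\mathsf T_\#\chi_\lambda(\cdot-y)$. The last sum is the conditional expectation, given $x_1,\dots,x_n$, of
$$
\sum_j\frac{\dv(vq_{y_j})}{q_{y_j}}(x_j).
$$
Given $y_1,\dots,y_n$, these terms are independent and have mean zero. For $v=e_{k,a}$, each has variance at most $C(\lambda^{-2}+|k|^2)$. Hence $\|J(e_{k,a})\Psi\|^2\le C\hbar(1+\hbar|k|^2)/n$, and the current part of $\sigma$ is at most
$$
\frac{C\hbar}n\sum_{k\in\mathbb Z^3}\frac1{(1+|k|^2)(1+\hbar|k|^2)}\le\frac{C\sqrt\hbar}n=C\hbar^2\eps.
$$
We have shown that $\alpha(0)+\sigma/\hbar^2+\eta/\hbar\le C\eps$. Theorem \ref{main} completes the proof of Theorem \ref{optimal}(i).
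\fin

\end{document}
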